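\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\tX}{\widetilde X}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}
\title{\normalsize\textbf{GOOD MINIMAL MODELS OVER COMPLEX TORI FROM $L^2$ ESTIMATES}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Huang's theorem that a compact K\"ahler klt pair with projective Albanese map has a good minimal model if its general Albanese fiber does. The main step shows that a klt log canonical divisor which is semiample over a complex torus is semiample. It uses only H\"ormander's estimate, Fourier series, and the torsion property of cohomology jumping loci.
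\end{abstract}

\section{Introduction}

The purpose of this paper is to give a simpler proof of the following theorem of Huang.

\begin{theorem}[{\cite[Theorem 1.1]{Hua25}}]\label{main}
Let $(X,B)$ be a compact K\"ahler klt pair whose Albanese map $a\colon X\to A$ is projective and has connected fibers. If the general fiber $(F,B_F)$ of $X\to a(X)$ has a good minimal model, then so does $(X,B)$.
\end{theorem}

As in \cite{DHP24} and \cite{Hua25}, boundaries have rational coefficients. For projective varieties, the theorem goes back to Fujino \cite{Fuj09} and Lai \cite{Lai11}, and for projective pairs to Birkar--Chen \cite{BC15} and Hu \cite{Hu18}. Das and Hacon \cite{DH22} treated K\"ahler pairs of maximal Albanese dimension.

Huang's proof has four parts. Nonvanishing comes from the subadditivity of Kodaira dimensions \cite[Theorem A]{Wan21}. Kodaira dimension zero is handled with cyclic covers and derivative complexes. A relative minimal model is shown to be nef by means of the Collins--Tosatti theorem, together with subadjunction and positivity for generalized K\"ahler pairs. Finally, positive Kodaira dimension is handled by comparing the Albanese map with the Iitaka fibration, which need not be projective.

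Two other routes are now available. As Huang remarks, the cone theorem obtained from \cite{HP24} and \cite{Ou25} can replace the third part. More recently, Hu and Liu \cite{HL26} have deduced the existence of good minimal models for all pseudoeffective compact K\"ahler lc pairs from the abundance preprint \cite{OAI26}. Both routes rest on much deeper results than those used here.

We replace all four parts by one statement, which we prove directly.

\begin{theorem}\label{semiample}
Let $(X,B)$ be a compact K\"ahler klt pair and $a\colon X\to A$ a projective morphism to a complex torus. If $K_X+B$ is semiample over $A$, then it is semiample.
\end{theorem}

The idea is to pull $X$ back to the universal cover of $A$. This is a vector space, so it carries strictly plurisubharmonic functions even when $A$ has no ample divisor, and H\"ormander's estimate produces many sections. Sections of Gaussian growth give a semipositive metric on $K_X+B$. With this metric we find sections of arbitrarily small exponential growth. Their Fourier averages converge to sections on $X$ twisted by a flat line bundle, and the twist can be made torsion. There is no induction on the dimension and no division into cases by Kodaira dimension.

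Theorem~\ref{main} follows by applying Theorem~\ref{semiample} to a good minimal model over $A$. Huang also needs such a model, and refers to the proof of \cite[Theorem 2.12]{HX13} for it. We include a construction in Section~\ref{sec:gmm}.

Apart from standard complex geometry, we quote three results: Theorem~\ref{fg} (finite generation and $\Q$-factorialization), Theorem~\ref{hormander} (the $L^2$ estimate, with its corollary, Nadel vanishing), and Theorem~\ref{jump} (jumping loci). All three already enter Huang's proof, directly or through \cite[Theorem A]{Wan21}.

For projective $X$, Theorem~\ref{semiample} is contained in \cite{Hu18}. In that case it also follows from the Chen--Jiang decompositions of \cite{Jia20, Men20}, which build on \cite{PPS17, LPS20}. The sources of the techniques we borrow are indicated where they are used.

\section{Preliminaries}

Throughout, $L=K_X+B$, and $m$ denotes an integer $\geq 2$ such that $mL$ is a line bundle. Line bundles are written additively, and resolutions are projective. A variety which is projective over a torus is compact K\"ahler.

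\subsection{Finite Generation}

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{DHP24}, \cite[Theorem 1.18]{Fuj22}}]\label{fg}
Let $(X,B)$ be an analytic klt pair.
\begin{enumerate}
\item[(1)] For every projective morphism $f\colon X\to S$, the algebra $\bigoplus_{k\geq0}f_*\cO_X(\lfloor kL\rfloor)$ is locally finitely generated.
\item[(2)] If $X$ is compact, it has a small projective $\Q$-factorialization.
\end{enumerate}
\end{theorem}

Part (2) is the usual application of \cite[Theorem 1.4]{DHP24} to a log resolution of $(X,B)$. We use part (1) through the following standard construction.

Let $f\colon X\to S$ be a projective morphism of compact varieties, with $X$ normal. Let $D$ be a $\Q$-line bundle whose relative section algebra is locally finitely generated and nonzero in some positive degree. Choose $r$ such that $\bigoplus_k f_*\cO_X(krD)$ is generated in degree one. Let $\pi\colon Y\to X$ be any resolution on which the relative base ideal of $rD$ becomes $\cO_Y(-\Phi)$. Taking the Stein factorization of the map given by the free part, we get
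\begin{equation}\label{decomp}
\pi^*(rD)\sim g^*M+\Phi ,
\end{equation}
where $g\colon Y\to W$ is a surjection over $S$ with connected fibers, $W$ is normal, and $M$ is ample and generated over $S$.

\begin{lemma}\label{fixed}
If $\Gamma$ is an effective divisor supported on $\Supp\Phi\cup\operatorname{Exc}(\pi)$, then $g_*\cO_Y(\Gamma)=\cO_W$.
\end{lemma}

\begin{proof}
Let $j\gg0$. Since $\pi_*\Gamma\leq j\pi_*\Phi$, a section of $jg^*M+\Gamma$ over an open subset of $S$ gives a section of $jrD$. By generation in degree one, it is then a section of $jg^*M$. So the sheaves $\cO_W(jM)\subset g_*\cO_Y(\Gamma)\otimes\cO_W(jM)$ have the same direct image on $S$. The larger one is generated over $S$, hence they are equal.
\end{proof}

\subsection{Good Minimal Models}\label{sec:gmm}

\begin{definition}
A \emph{good minimal model over $S$} of a compact K\"ahler klt pair $(X,B)$ is a bimeromorphic map $X\dashrightarrow X'$ over $S$ to a normal $\Q$-factorial compact K\"ahler variety with the following properties. It extracts no divisor, it strictly increases the discrepancy of every divisor it contracts, and $K_{X'}+B'$ is semiample over $S$, where $B'$ is the pushforward of $B$. We omit $S$ when it is a point.
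\end{definition}

We construct relative good minimal models by contracting the fixed part over the relative canonical model, following the plan of \cite[Theorem 4.4]{Lai11} and \cite[Theorem 2.12]{HX13}. The next lemma lets us do this in one step. The use of the systems $|H+kE|$ to detect divisors that must be contracted comes from Nakayama \cite{Nak04}.

\begin{lemma}\label{stationary}
Let $g\colon Y\to W$ be a surjection from a compact manifold to a normal variety. Let $E\geq0$ be a divisor with $g_*\cO_Y(kE)=\cO_W$ for all $k\geq0$, and let $H$ be a line bundle. If the sheaves $\cG_k=g_*\cO_Y(H+kE)$ have bounded rank, then the chain $\cG_0\subset\cG_1\subset\cdots$ is stationary.
\end{lemma}

\begin{proof}
After adding a multiple of $E$ to $H$, all the ranks are equal. Then $\cG_k/\cG_0$ is torsion, so sections of $\cG_k$, seen as meromorphic sections of $H$, have no poles along the horizontal components of $E$. Thus $\cG_k=\cG_0$ outside the image $\Sigma$ of the vertical components.

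Let $Q$ be a divisorial component of $\Sigma$. Some prime divisor $P\not\subset\Supp E$ maps onto $Q$; otherwise $g_*\cO_Y(kE)$ would contain $\cO_W(Q)$ at a general point of $Q$ for large $k$. Near a general point $y\in P$ and its image $w$, there are coordinates in which $g=(y_1^e,y_2,\dots,y_d)$. Power series expansion embeds the $\cO_{W,w}$-module $\cO_{Y,y}$ in a product of copies of $\cO_{W,w}$. As $g$ has connected fibers and $y\notin\Supp E$, the module $\bigcup_k\cG_{k,w}$ embeds in $\cO_{Y,y}$. It has finite rank, so it projects injectively to a finite subproduct, and is therefore finitely generated. Hence the chain is stationary at $w$.

Doing this for each $Q$, we find $k_1$ such that $\cG_k/\cG_{k_1}$ is supported in codimension $\geq2$ for all $k\geq k_1$. All the $\cG_k$ then lie in the coherent sheaf $\cG_{k_1}^{**}$. Since $W$ is compact, the chain is stationary.
\end{proof}

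\begin{proposition}\label{relative}
Let $(X,B)$ be a compact klt pair and $a\colon X\to A$ a projective morphism with connected fibers to a torus. If the general fiber of $X\to a(X)$ has a good minimal model, then $(X,B)$ has a good minimal model over $A$ which is projective over $A$.
\end{proposition}

\begin{proof}
Some multiple of $L$ has sections on a very general fiber, so \eqref{decomp} applies to $D=L$ and $S=A$. Take $\pi$ to be a log resolution. Let $\Delta=\pi_*^{-1}B+(1-\eta)\operatorname{Exc}(\pi)$ with $\eta>0$ small and rational. Then $(Y,\Delta)$ is klt. After replacing $r$, $M$ and $\Phi$ by a common multiple,
\[
r(K_Y+\Delta)\sim g^*M+E,\qquad E\geq0,\qquad \Supp E=\Supp\Phi\cup\operatorname{Exc}(\pi).
\]
By Lemma~\ref{fixed}, $g_*\cO_Y(kE)=\cO_W$ for all $k\geq 0$. Let $n=\dim Y$, let $H_0$ be very ample over $W$, and put $H=K_Y+(n+2)H_0$.

\emph{Step 1: the sheaves $\cG_k=g_*\cO_Y(H+kE)$ have bounded rank.} Let $F$ be a very general fiber of $X\to a(X)$, and let $Y_F=\pi^{-1}(F)$. By base change, $jE|_{Y_F}$ is the fixed part of $|jr(K_Y+\Delta)|_{Y_F}|$ for all $j>0$, and the moving part is free. Let $(F^+,B^+)$ be a good minimal model of $(F,B_F)$. On a common resolution of $Y_F$ and $F^+$, the pullback of $K_Y+\Delta$ is the pullback of the semiample divisor $K_{F^+}+B^+$ plus an effective divisor exceptional over $F^+$. Comparing fixed and moving parts, we see that the pullback of $E$ is exceptional over $F^+$, and that the map to $W$ factors through $F^+$.

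Hence, for a general fiber $G$ of $g|_{Y_F}$, the pullback of $E|_G$ is exceptional over the corresponding fiber $G^+$ of $F^+$, which is normal. The spaces $H^0(G,H+kE)$ therefore all embed in the space of sections of one Weil divisor on $G^+$, the pushforward of the pullback of $H|_G$. By semicontinuity, the ranks are bounded.

\emph{Step 2: for some $k\geq2$, the relative base locus of every multiple of $D=H_0+kE$ contains $\Supp E$.} By Lemma~\ref{stationary} we can choose $k$ with $\cG_k=\cG_{k-1}$. Suppose that, over a small Stein open set $U\subset W$, a section $\tau$ of $jD$ is nonzero at a point $y\in\Supp E$. Take sections $t_i$ of $H_0$ over $U$ which generate the maximal ideal of $y$, and a smooth strictly plurisubharmonic weight $\varphi_0$ on $H_0$ over $U$. The multiplier ideal of the weight
\[
\tfrac1j\log|\tau|^2+n\log\textstyle\sum|t_i|^2+\varphi_0
\]
on $D+(n+1)H_0$ has an isolated zero at $y$. Nadel vanishing on the weakly pseudoconvex K\"ahler manifold $g^{-1}(U)$ \cite[Theorem 5.11]{Dem12} gives a section of $K_Y+D+(n+1)H_0=H+kE$ which is nonzero at $y$. This contradicts $\cG_k=\cG_{k-1}$.

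\emph{Step 3: contracting $E$.} Locally over $W$ we have $D\sim kr(K_Y+\Delta+\frac1{kr}H_0)$, and the pair on the right is klt for a general member of $|H_0|$. By Theorem~\ref{fg}(1), we may apply \eqref{decomp} to $D$ over $W$. We obtain a resolution $p\colon\widehat Y\to Y$ and a morphism $q\colon\widehat Y\to X'$, where $g'\colon X'\to W$ is projective. The sections of $D$ embed $Y\setminus\Supp E$ over $W$, so $q$ is bimeromorphic. By Step~2 and Lemma~\ref{fixed}, $q$ contracts $p^*E$ and all $p$-exceptional divisors. Thus $Y\dashrightarrow X'$ extracts no divisor and contracts exactly the components of $E$. With $B'$ the pushforward of $\Delta$, it follows that
\[
r(K_{X'}+B')\sim g'^*M,\qquad p^*(K_Y+\Delta)=q^*(K_{X'}+B')+\tfrac1r\,p^*E .
\]
So $(X',B')$ is klt, $K_{X'}+B'$ is semiample over $A$, and the discrepancies of the contracted divisors strictly increase. As $\operatorname{Exc}(\pi)\subset\Supp E$, the map $X\dashrightarrow X'$ extracts no divisor. A small $\Q$-factorialization of $X'$ is the required model.
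\end{proof}

\subsection{$L^2$ Estimates on the Abelian Cover}\label{sec:cover}

Let $(X,B)$ be a compact klt pair, and let $a\colon X\to A=V/\Lambda$ be a nonconstant projective morphism to a torus. Put $\tX=X\times_AV$. The lattice $\Lambda$ acts on $\tX$ with quotient $X$, and the projection $z\colon\tX\to V$ is projective. Objects pulled back to $\tX$ from $X$ or $V$ keep their names. Fix a Hermitian norm on $V$ and set $\omega=\ddb|z|^2$.

A \emph{metric} $h=e^{-\varphi}$ will always be a continuous Hermitian metric on the $\Q$-line bundle $L$ over $X$. Smoothness, and inequalities for the curvature current $\Theta_h=\ddb\varphi$, refer to $X^\circ=X_{\mathrm{reg}}\setminus\Supp B$. There $L=K_X$, so $h$ defines a measure $\mu=e^{\varphi}dV$. For a section $u$ of $mL$,
\[
|u|_h^2\,d\mu=|u|^2e^{-(m-1)\varphi}dV
\]
is the usual density of $u$ as a top form with values in $(m-1)L$. In coordinates on a log resolution, $\mu$ is a positive continuous multiple of
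\begin{equation}\label{density}
\textstyle\prod_j|y_j|^{2\alpha_j}\,dV ,
\end{equation}
where the $\alpha_j>-1$ are discrepancies. So $\mu$ is finite on $X$. By \eqref{density} and the mean value inequality, local $L^2(\mu)$ bounds on holomorphic sections give local uniform bounds. In particular, Montel's theorem applies to them.

\begin{theorem}[H\"ormander, Demailly {\cite[Th\'eor\`emes 4.1 and 5.1]{Dem82}}]\label{hormander}
On a Stein manifold of dimension $n$, let $N$ be a line bundle with a singular Hermitian metric whose curvature dominates a continuous $(1,1)$-form $\theta\geq0$. If $\beta$ is a $\db$-closed $N$-valued $(n,1)$-form with $\int|\beta|_\theta^2<\infty$, then $\beta=\db v$ for some $v$ with $\int|v|^2\leq\int|\beta|^2_\theta$.
\end{theorem}

We will use it three times, always in the following form.

\begin{lemma}\label{correct}
Let $\Omega=\{|z|<R\}\subset\tX$ with $0<R\leq\infty$, and let $u\in H^0(\Omega,mL)$. Let $f$ be a bounded smooth function on $\Omega$. Let $\phi$ be a function which is locally bounded above on $\Omega$ and quasi-plurisubharmonic over $X^\circ$. Suppose that
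\[
(m-1)\Theta_h+\ddb\phi\ \geq\ b\,i\partial\bar f\wedge\db f
\]
for a constant $b>0$. Then there is $s\in H^0(\Omega,mL)$ with
\[
\int_\Omega|fu-s|_h^2\,e^{-\phi}d\mu\ \leq\ \frac1b\int_{\{\db f\neq0\}}|u|_h^2\,e^{-\phi}d\mu ,
\]
provided that the right side is finite.
\end{lemma}

\begin{proof}
We may work on one connected component of $\Omega$. By Cartan's Theorem~A on $V$, some relatively ample hypersurface contains the preimage of $X\setminus X^\circ$. Its complement is a Stein manifold. Solve $\db v=\db f\wedge u$ there by Theorem~\ref{hormander}, with $\theta=b\,i\partial\bar f\wedge\db f$, and put $s=fu-v$. This holomorphic section is locally in $L^2(\mu)$ on $\Omega$. Since $B\geq0$, the measure $\mu$ locally dominates a multiple of Lebesgue measure on $X_{\mathrm{reg}}$. So $s$ extends to the regular locus of $\Omega$, and then to $\Omega$ by normality.
\end{proof}

\subsection{Cohomology Jumping Loci}

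\begin{theorem}[{\cite[Theorem D]{Wan21}}]\label{jump}
Let $g\colon Y\to T$ be a morphism of compact K\"ahler manifolds, and let $(Y,\Delta)$ be klt with $m\Delta$ integral. For every $k>0$, the set
\[
\{P\in\Pic^0(T)\mid h^0(T,g_*\cO_Y(m(K_Y+\Delta))\otimes P)\geq k\}
\]
is a finite union of torsion translates of subtori.
\end{theorem}

The theorem does not say that any of these sets is nonempty. We use it only to remove flat twists, as in \cite{CKP12}. In the setting of Section~\ref{sec:cover}, a \emph{twisted section} of $mL$ is a section $s\in H^0(\tX,mL)$ such that $\lambda^*s=\chi(\lambda)s$ for all $\lambda\in\Lambda$, where $\chi$ is some unitary character of $\Lambda$. It can be seen as a section of $mL+a^*P$ on $X$ with $P\in\Pic^0(A)$, and $|s|_h$ is a function on $X$.

\begin{lemma}\label{untwist}
Every twisted section of $mL$ vanishes on the stable base locus of $L$.
\end{lemma}

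\begin{proof}
On a log resolution $\pi\colon Y\to X$, write $K_Y+\Delta=\pi^*L+E$ with $\Delta$ and $E$ effective and without common components. Then $\pi_*\cO_Y(m(K_Y+\Delta))=\cO_X(mL)$, so Theorem~\ref{jump} applies to the loci
\[
V_k=\{P\in\Pic^0(A)\mid h^0(X,mL+a^*P)\geq k\}.
\]
Suppose that $s\in H^0(X,mL+a^*P)$ is nonzero at $x$, and let $k=h^0(X,mL+a^*P)$. Then $P$ lies on a torsion translate $T\subset V_k$ of a subtorus. By semicontinuity, $h^0$ is constant on $T$ near $P$. By Grauert's theorem, $s$ deforms to a section of $mL+a^*P'$ for all nearby $P'\in T$, still nonzero at $x$. Torsion points are dense in $T$, so we may take $P'$ torsion. A power of the deformed section then shows that $x$ is not in the stable base locus.
\end{proof}

\section{Proof of the Main Theorems}

Theorem~\ref{semiample} is trivial when $a$ is constant. Until the end of its proof, we use the setting of Section~\ref{sec:cover}, and we assume that $mL$ is generated over $A$. We begin by producing sections on $\tX$.

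\begin{lemma}\label{sections}
Let $\rho=|z|^2$, or let $\rho=\eps\sqrt{1+|z|^2}$ with $\eps>0$. Suppose that $(m-1)\Theta_h\geq-\frac14\ddb\rho$. Then for every $x\in\tX$ there is $s\in H^0(\tX,mL)$ with $s(x)\neq0$ and $\int|s|_h^2e^{-\rho}d\mu<\infty$.
\end{lemma}

\begin{proof}
By Cartan's Theorem~A on $V$, some $u\in H^0(\tX,mL)$ is nonzero at $x$. Let $f$ be a smooth function with compact support on $V$, equal to $1$ near $z(x)$. Put $\phi=\rho/2+k\log|z-z(x)|^2$. By \eqref{density}, for large $k$ the function $e^{-\phi}$ is not $\mu$-integrable near $x$. Since $\rho$ is strictly plurisubharmonic on $V$, Lemma~\ref{correct} applies with some small $b$. It gives $s$ with $\int|fu-s|_h^2e^{-\phi}d\mu<\infty$, which forces $s(x)=u(x)$. The required integral is finite because $\phi-\rho$ is bounded above.
\end{proof}

The next proposition takes the place of the cone theorem. We obtain the metric as the fixed point of a Bergman kernel iteration, which is a contraction for the same reason as in Berman's work on compact manifolds \cite{Ber13}. Each iteration improves the curvature bound by a factor $\frac{m-1}m$, as in the arguments of Viehweg and of Popa--Schnell \cite{PS14}. Inequality \eqref{improve} is a Gaussian instance of Berndtsson's positivity \cite{Ber06}, and we prove it directly.

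\begin{proposition}\label{metric}
There is a smooth metric $h$ on $L$ with $\Theta_h\geq0$.
\end{proposition}

\begin{proof}
\emph{A starting metric.} Cover $A$ by finitely many balls with centers $w_i$ and a small radius $r$. We may assume that $mL$ is generated by finitely many sections $\sigma_{ij}$ over the concentric ball of radius $3r$. Define
\[
m\varphi_0(x)=\max\Big\{\log\textstyle\sum_j|\sigma_{ij}(x)|^2-C|a(x)-w_i|^2\ \Big|\ |a(x)-w_i|<2r\Big\}.
\]
For large $C$, the $i$-th term is not maximal when $|a(x)-w_i|$ is close to $2r$. So $h_0=e^{-\varphi_0}$ is a continuous metric with $m\Theta_{h_0}\geq-C\omega$. After rescaling the norm on $V$, we have $(m-1)\Theta_{h_0}\geq-\frac14\omega$.

\emph{The iteration.} For a metric $h=e^{-\varphi}$, consider the Hilbert space of sections $u\in H^0(\tX,mL)$ with
\[
\|u\|^2=\int|u|^2e^{-(m-1)\varphi-|z|^2}dV<\infty ,
\]
and its Bergman kernel $\cK=\sup_{\|u\|\leq1}|u|^2$, written in a local frame of $mL$. The underlying vector space does not depend on $h$, so $\cK>0$ by Lemma~\ref{sections} for $h_0$. The kernel is continuous, and it is smooth over $X^\circ$. For $\lambda\in\Lambda$, the operator
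\[
u\longmapsto e^{-\langle z,\lambda\rangle-|\lambda|^2/2}\,\lambda^*u
\]
translates $|u|_h^2e^{-|z|^2}$ by $\lambda$, and so is unitary. Hence $\cK e^{-|z|^2}$ is $\Lambda$-invariant, and $\frac1m(\log\cK-|z|^2)$ is the weight of a smooth metric $\mathcal Th$ on $L$.

If $\varphi$ changes by at most $t$, then $\log\cK$ changes by at most $(m-1)t$. So $\mathcal T$ is a contraction of ratio $\frac{m-1}m$ for the uniform distance between weights. The metrics $\mathcal T^jh_0$ therefore converge uniformly to a fixed point, which is smooth because it is in the image of $\mathcal T$. To see that it is semipositive, it suffices to prove that, for $0\leq\delta<1$,
\begin{equation}\label{improve}
(m-1)\Theta_h\geq-\delta\omega\quad\Longrightarrow\quad m\,\Theta_{\mathcal Th}\geq-\delta\omega .
\end{equation}

\emph{Proof of \eqref{improve}.} Put $b=1-\delta$. We must show that $\ddb\log\cK\geq b\,\omega$. By Montel's theorem, the kernels $\cK_R$ of the sets $\Omega=\{|z|<R\}$ decrease to $\cK$, so it is enough to treat $\cK_R$. Norms are now taken on $\Omega$.

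Fix $x\in\Omega$ over $X^\circ$. Let $u$ be a unit vector orthogonal to the holomorphic sections vanishing at $x$, so that $\cK_R(x)=|u(x)|^2$. Let $\ell$ be an affine function on $V$ with $\ell(z(x))=0$ and $|d\ell|=1$. It is bounded on $\Omega$. For every holomorphic $L^2$ section $s$ we have $\langle s,\bar\ell u\rangle=\langle\ell s,u\rangle=0$. Take the section $s$ given by Lemma~\ref{correct} for $f=\bar\ell$ and $\phi=|z|^2$. Then
\[
\|\ell u\|^2=\|\bar\ell u\|^2\leq\|\bar\ell u-s\|^2\leq1/b .
\]
Since $\ell u$ is orthogonal to $u$, this gives $\cK_R\geq|u|^2(1+b|\ell|^2)$, with equality at $x$. Therefore $\ddb\log\cK_R\geq b\,i\,d\ell\wedge d\bar\ell$ at $x$. On each tangent vector, the maximum of the right side over all choices of $\ell$ is $b\,\omega$.
\end{proof}

From now on $h$ is this metric, and we drop it from the notation for pointwise norms. Put
\[
\rho_\eps=\eps\sqrt{1+|z|^2},\qquad \|u\|_\eps^2=\int_{\tX}|u|^2e^{-\rho_\eps}d\mu .
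\]
By Lemma~\ref{sections}, for every $\eps>0$ the holomorphic sections of $mL$ with $\|u\|_\eps<\infty$ have no common zero. The next lemma brings them down to $X$ while keeping track of one inequality. It adapts Shnol's argument from the Floquet theory of periodic operators (see \cite{Kuc93}).

\begin{lemma}\label{average}
Let $q\geq0$ be a bounded Borel function on $X$. Suppose that for every $\eps>0$ there is $u\in H^0(\tX,mL)$ with
\[
0<\|u\|_\eps^2\leq\int_{\tX}q\,|u|^2e^{-\rho_\eps}d\mu<\infty .
\]
Then $mL$ has a twisted section $s\neq0$ with $\int_X|s|^2d\mu\leq2\int_Xq\,|s|^2d\mu$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\tX$ be the preimage of a fundamental parallelotope of $\Lambda$. Write $N(v)=\int_\Pi|v|^2d\mu$ and $Q(v)=\int_\Pi q|v|^2d\mu$. Below, $C$ denotes constants independent of $\eps\leq1$. For $u$ as in the statement and a unitary character $\chi$ of $\Lambda$, set
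\[
S_\chi=\sum_{\lambda\in\Lambda}\overline{\chi(\lambda)}\,w_\lambda\,\lambda^*u,\qquad w_\lambda=e^{-\eps|\lambda|/2}.
\]
On the translate of $\Pi$ by $\lambda$, the ratio of $w_\lambda^2$ to $e^{-\rho_\eps}$ lies between $e^{-C\eps}$ and $e^{C\eps}$. So this Fourier series converges in $L^2(d\chi\otimes\mu)$ over each compact subset of $\tX$, and $S_\chi$ is a holomorphic section for almost every $\chi$. Parseval's identity and the hypothesis give
\[
0<\int N(S_\chi)\,d\chi\leq e^{2C\eps}\int Q(S_\chi)\,d\chi<\infty .
\]

We measure the failure of $S_\chi$ to be a twisted section by
\[
J(\chi)=\sum_{\gamma\in\Lambda}e^{-2|\gamma|}\,N\big(\gamma^*S_\chi-\chi(\gamma)S_\chi\big).
\]
We have
\[
\gamma^*S_\chi-\chi(\gamma)S_\chi=\chi(\gamma)\sum_\lambda\overline{\chi(\lambda)}\,(w_{\lambda-\gamma}-w_\lambda)\,\lambda^*u,
\qquad |w_{\lambda-\gamma}-w_\lambda|\leq\eps\,e^{|\gamma|/2}w_\lambda .
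\]
By Parseval again, $\int J\,d\chi\leq C\eps^2\int N(S_\chi)\,d\chi$. So for small $\eps$ the inequality
\[
N(S_\chi)+\eps^{-1}J(\chi)<2\,Q(S_\chi)
\]
holds after integration over $\chi$, and hence for some $\chi=\chi_\eps$. Rescale the corresponding $S_\chi$ to a section $s_\eps$ with $Q(s_\eps)=1$. Then
\[
N(s_\eps)\leq2,\qquad N\big(\gamma^*s_\eps-\chi_\eps(\gamma)s_\eps\big)\leq2\eps\,e^{2|\gamma|}\quad\text{for all }\gamma\in\Lambda .
\]
In particular, the $s_\eps$ are bounded in $L^2$ on each translate of $\Pi$. Along a sequence $\eps\to0$, the characters $\chi_\eps$ converge and the sections $s_\eps$ converge locally uniformly. The limit is a twisted section $s$ with $Q(s)=1$ and $N(s)\leq2$.
\end{proof}

It remains to show that a base point would contradict this lemma. The cutoff argument below is a crude form of the Ohsawa--Takegoshi method. The use of a semipositive metric to extend sections from a non-klt locus is known from work on abundance; see \cite{GM17}.

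\begin{proof}[Proof of Theorem~\ref{semiample}]
Let $Z$ be the stable base locus of $L$. Lemma~\ref{average} with $q=1$ gives a nonzero twisted section, so $Z\neq X$ by Lemma~\ref{untwist}. Suppose that $Z\neq\emptyset$.

Choose $r>0$ and finitely many $\sigma_i\in H^0(X,rL)$ with common zero set $Z$. Scale them so that $\psi=\log\sum|\sigma_i|^2\leq0$. We have $\ddb\psi\geq-r\Theta_h$. Let $c>0$ be the log canonical threshold of the ideal $(\sigma_i)$ with respect to $(X,B)$. On a log resolution of the pair and the ideal, $e^{-c\psi}\mu$ is locally comparable to
\begin{equation}\label{threshold}
\textstyle\prod_j|y_j|^{2\beta_j}\,dV,\qquad\beta_j\geq-1 .
\end{equation}
The value $\beta_j=-1$ does occur, and it occurs only for divisors lying over $Z$. Thus there is a point $x\in\tX$ over $Z$ near which $e^{-c\psi}$ is not $\mu$-integrable. Replace $m$ by a multiple so that $m-1\geq(c+1)r$.

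Fix $t\geq1$. Let $\xi\colon\mathbb R\to[0,1]$ be smooth, with $\xi=1$ on $(-\infty,-2]$, $\xi=0$ on $[-1,\infty)$, and $|\xi'|\leq2$. For $\eps>0$ put
\[
f=\xi(\psi/t),\qquad\phi=c\psi+e^{\psi/t}+\rho_\eps .
\]
Since $\Theta_h\geq0$ and $m-1\geq(c+1)r$, outside $Z$ we have
\[
(m-1)\Theta_h+\ddb\phi\ \geq\ t^{-2}e^{\psi/t}\,i\partial\psi\wedge\db\psi\ \geq\ \frac1{4e^2}\,i\partial f\wedge\db f .
\]
The inequality between the outer terms extends across $Z$, because $\phi$ is locally bounded above and $f=1$ near $Z$.

Let $u\in H^0(\tX,mL)$ minimize $\|u\|_\eps$ among the sections with a given nonzero value at $x$. Apply Lemma~\ref{correct}, noting that $0\leq e^{\psi/t}\leq1$. We obtain $s\in H^0(\tX,mL)$ with
\[
\|fu-s\|_\eps^2\leq\int|fu-s|^2e^{-c\psi-\rho_\eps}d\mu\leq4e^3\int_{\{-2t\leq\psi\leq-t\}}|u|^2e^{-c\psi-\rho_\eps}d\mu<\infty .
\]
By the choice of $x$, this forces $s(x)=u(x)$. The minimality of $u$ now gives
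\[
\|u\|_\eps^2\leq\|s\|_\eps^2\leq2\|fu\|_\eps^2+2\|fu-s\|_\eps^2\leq\int q_t\,|u|^2e^{-\rho_\eps}d\mu ,
\]
where
\[
q_t=C_0\,\mathbf 1_{\{\psi\leq-t\}}\,e^{-c\max(\psi,-2t)},\qquad C_0=2+8e^3 .
\]
The function $q_t$ is bounded and does not depend on $\eps$. By Lemma~\ref{average}, there is a twisted section $s_t$ of $mL$ with
\begin{equation}\label{mass}
1=\int_X|s_t|^2d\mu\leq2C_0\int_{\{\psi\leq-t\}}|s_t|^2e^{-c\psi}d\mu .
\end{equation}

Let $t\to\infty$. The functions $|s_t|$ are uniformly bounded by the mean value inequality, and they vanish on $Z$ by Lemma~\ref{untwist}. In the coordinates of \eqref{threshold}, the Schwarz lemma therefore gives $|s_t|\leq C\prod_{\beta_j=-1}|y_j|$ with $C$ independent of $t$. So the functions $|s_t|^2e^{-c\psi}$ are dominated by one $\mu$-integrable function. The sets $\{\psi\leq-t\}$ decrease to the null set $Z$. Hence the right side of \eqref{mass} tends to $0$, a contradiction. Thus $Z=\emptyset$, and $L$ is semiample.
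\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{relative}, $(X,B)$ has a good minimal model $(X',B')$ over $A$, and this is a klt pair which is projective over $A$. By Theorem~\ref{semiample}, $K_{X'}+B'$ is semiample. So $(X',B')$ is a good minimal model of $(X,B)$.
\end{proof}

\begin{remark}
We never used that $a$ is the Albanese map. The proof therefore also gives the extension noted at the end of \cite{Hua25}, in which $a$ is any projective morphism with connected fibers to a complex torus.
\end{remark}

\end{document}
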